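\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\tn}{\widehat{\theta}}
\newcommand{\toD}{\xrightarrow{\ \mathcal{D}\ }}
\newcommand{\toP}{\xrightarrow{\ P\ }}

\begin{document}
\title{\bf A short proof of the limit theorem for structural change tests
in Poisson autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} : Doukhan and Kengne proposed two likelihood-based tests for a
parameter change in a Poisson autoregression with infinitely many lags, and obtained their
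limits under the null hypothesis. We give a short proof of this theorem. The ergodic theorem,
applied in both directions of time, yields one expansion of the estimator that is valid on all
initial and final segments of the sample at once. It reduces all the statistics to the same
cumulative sum of scores. General weights are treated by an elementary supermartingale bound,
without strong approximation. The same argument gives the asymptotic normality of the
estimator, the consistency of the tests, and the exact asymptotic size of the second test,
which the original paper left open.

\section{Introduction}\label{intro}

Poisson autoregressions describe counts whose conditional mean is driven by the past.
Fokianos {\it et al.} (2009) developed likelihood inference for models of order one, and
Doukhan {\it et al.} (2012) constructed stationary solutions with infinitely many lags.
Doukhan and Kengne (2013), cited below as [DK], studied the model
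\begin{equation}\label{model}
 Y_t\mid\F_{t-1}\sim\mathrm{Poisson}\big(f_{\theta_0}(Y_{t-1},Y_{t-2},\dots)\big),
 \qquad \F_t=\sigma(Y_s,\ s\le t),
\end{equation}
where $\theta_0$ lies in a compact set $\Theta\subset\R^d$. Their main result, Theorem 4.1,
concerns three statistics that compare estimators computed on different segments. When
$\theta_0$ does not change, each converges to the supremum of the squared norm of a Brownian
bridge, with a weight $q$ for the first statistic.

Their proof first establishes consistency and asymptotic normality, with separate
computations for the likelihood, the score and the Hessian. It then introduces auxiliary
statistics and expands the estimators again at each candidate break. Two of the three limits
are referred to the argument of Kengne (2012). Diop and Kengne (2016, 2020) extended the
weighted test to exponential families and to Poisson quasi-likelihood. Diop and Kengne (2021)
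treated a general contrast with $q\equiv1$, taking consistency, asymptotic normality and the
truncation estimates as hypotheses. For dependent data, general weights are usually handled
by Wiener approximations with a rate at both ends of the sample; see Cs\"org\H{o} and
Horv\'ath (1997) or Assumption 1.1 of Horv\'ath and Rice (2020).

This note keeps the classical reduction of estimators to a martingale (see Lee {\it et al.},
2003) and simplifies the argument in three ways.
\begin{enumerate}
\item All the quantities to be truncated are values of one smooth map. A single mean value
inequality bounds the error (Lemma \ref{trunc}).
\item The estimator is expanded once, uniformly over segments and with a \emph{relative} error
(Lemma \ref{expand}). Such an error remains negligible after division by $q$, so the three
limits follow from the same computation. We need no preliminary rate of convergence, no
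asymptotic normality and no continuity of the Hessian.
\item The weight is controlled by an inequality of Delyon (2009), which needs only second
moments and is proved below in a few lines (Lemma \ref{cusum}). For $q\equiv1$ this step
disappears.
\end{enumerate}
The proof also covers two steps that are not written out in [DK]: the uniformity of the
remainders in the candidate break, and the control of the weighted statistic near the ends of
the sample. As a by-product it gives the joint limit of the two unweighted statistics, which
is posed there as a problem.

Section \ref{asum} lists the assumptions. Sections \ref{infer} and \ref{change} state the
results, numbered as in the 2013 arXiv version of [DK], to which all our comparisons refer.
Section \ref{proof} contains the proofs.

\section{Assumptions and examples}\label{asum}

\subsection{Assumptions}

Throughout, $\|\cdot\|$ is the Euclidean norm, $\|g\|_\Theta=\sup_\Theta\|g(\theta)\|$, and
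$\partial$ denotes differentiation in $\theta$. We write $|T|$ for the cardinality of $T$,
$[x]$ for the integer part of $x$, and $T_{j,k}=\{j,\dots,k\}$. The constant $C$ may change
from line to line. The assumptions are those of [DK].

\medskip
\noindent{\bf Assumption A$_i(\Theta)$} ($i=0,1,2$). The maps $\theta\mapsto f_\theta(y)$ are
continuous and $i$ times differentiable, $\|\partial^if_\theta(0)\|_\Theta<\infty$, and for
non-negative sequences $y,\tilde y$,
\[
 \|\partial^if_\theta(y)-\partial^if_\theta(\tilde y)\|_\Theta
 \le\sum_{j\ge1}\alpha_j^{(i)}|y_j-\tilde y_j| .
\]
Here the $\alpha^{(i)}_j\ge0$ are summable, and $\sum_j\alpha_j^{(0)}<1$.

\smallskip
\noindent{\bf Assumption D$(\Theta)$.} There is $\underline c>0$ such that
$f_\theta(y)\ge\underline c$ for all $\theta$ and $y$.

\medskip
Under A$_0(\Theta)$, model \eqref{model} has a stationary ergodic solution with finite moments
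of every order (Doukhan {\it et al.}, 2012). As in [DK], $(Y_t)_{t\in\Z}$ denotes this
solution. Put $\lambda_t(\theta)=f_\theta(Y_{t-1},Y_{t-2},\dots)$.

\medskip
\noindent{\bf Assumption Id$(\Theta)$.} If $\lambda_0(\theta)=\lambda_0(\tilde\theta)$ a.s.,
then $\theta=\tilde\theta$.

\smallskip
\noindent{\bf Assumption Var$(\Theta)$.} If $a\in\R^d$, $\theta\in\Theta$ and
$a'\partial\lambda_0(\theta)=0$ a.s., then $a=0$.

\subsection{Examples}\label{ex}

For the linear model $f_\theta(y)=\phi_0(\theta)+\sum_{j\ge1}\phi_j(\theta)y_j$, which
includes the INGARCH processes, one takes $\alpha_j^{(i)}=\|\partial^i\phi_j\|_\Theta$. The
simplest case is $f_\theta\equiv\theta$ on $\Theta=[1/2,2]$. It gives independent Poisson
counts and satisfies all the assumptions.

\section{Likelihood inference}\label{infer}

Let $\wh\lambda_t(\theta)=f_\theta(Y_{t-1},\dots,Y_1,0,0,\dots)$, and put
\[
 \ell_t=Y_t\log\lambda_t-\lambda_t,\qquad \wh\ell_t=Y_t\log\wh\lambda_t-\wh\lambda_t .
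\]
For a segment $T$, let $\tn(T)$ be a measurable maximizer of $\sum_{t\in T}\wh\ell_t$ over
$\Theta$. The information matrix and its estimator are
\[
 \Sigma=E\Big[\frac{\partial\lambda_0\,\partial\lambda_0'}{\lambda_0}(\theta_0)\Big],\qquad
 \wh\Sigma(T)=\frac1{|T|}\sum_{t\in T}
 \frac{\partial\wh\lambda_t\,\partial\wh\lambda_t'}{\wh\lambda_t}\big(\tn(T)\big).
\]
By Var$(\Theta)$, $\Sigma$ is positive definite. Let $1\le j_n\le k_n$ be integers with
$k_n-j_n\to\infty$.

\begin{Theo}\label{theo1}
Under A$_0(\Theta)$, D$(\Theta)$ and Id$(\Theta)$, we have $\tn(T_{j_n,k_n})\to\theta_0$ in
probability. The convergence is almost sure if moreover $\sum_j\alpha_j^{(0)}\log j<\infty$
and $\limsup j_n/k_n<1$.
\end{Theo}

\begin{Theo}\label{theo2}
Let $\theta_0$ be interior to $\Theta$. Suppose that D$(\Theta)$, Id$(\Theta)$, Var$(\Theta)$
and A$_i(\Theta)$, $i=0,1,2$, are satisfied, and that
\begin{equation}\label{rate}
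 \sum_{j\ge1}\sqrt j\,\big(\alpha_j^{(0)}+\alpha_j^{(1)}\big)<\infty .
\end{equation}
Then $\sqrt{k_n-j_n}\,\big(\tn(T_{j_n,k_n})-\theta_0\big)\toD\mathcal N(0,\Sigma^{-1})$.
\end{Theo}

\begin{rem}
In [DK], the rate \eqref{rate} is also required of $\alpha_j^{(2)}$.
\end{rem}

\begin{rem}
In [DK], almost sure convergence is stated without our restriction on $j_n/k_n$. Some
restriction is needed. Take the independent model of Section \ref{ex} with $\theta_0=1$,
$k_n=n$ and $j_n=n-[\frac12\log n]$. The segments with $n=i^2$ are disjoint, and the $i$th
contains only zero counts with probability at least $1/(ei)$. By the Borel--Cantelli lemma,
the estimator equals $1/2$ infinitely often. This does not affect the other theorems.
\end{rem}

\section{Testing for parameter changes}\label{change}

The hypotheses are the following.
\begin{enumerate}
\item[H$_0$:] $Y_1,\dots,Y_n$ come from the stationary solution of \eqref{model}.
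\item[H$_1$:] For some $K\ge2$ and $0=t_0^*<\dots<t_K^*=n$, we have $Y_t=Y_t^{(j)}$ when
$t^*_{j-1}<t\le t_j^*$. Here $Y^{(j)}$ is the stationary solution with parameter
$\theta_j^*$, and consecutive parameters differ. The regimes may be dependent.
\end{enumerate}
Let $u_n,v_n\to\infty$ be integers with $u_n,v_n=o(n)$, and write
\[
 \wh\Sigma_n(u_n)=\tfrac12\big(\wh\Sigma(T_{1,u_n})+\wh\Sigma(T_{u_n+1,n})\big),\qquad
 |x|_n^2=x'\,\wh\Sigma_n(u_n)\,x .
\]
With maxima taken over $v_n\le k\le n-v_n$, the statistics of [DK] are
\begin{gather*}
 \wh C_n=\max_k\frac{k^2(n-k)^2}{n^3q^2(k/n)}\big|\tn(T_{1,k})-\tn(T_{k+1,n})\big|_n^2,\\
 \wh Q_n^{(1)}=\max_k\frac{k^2}{n}\big|\tn(T_{1,k})-\tn(T_{1,n})\big|_n^2,\qquad
 \wh Q_n^{(2)}=\max_k\frac{(n-k)^2}{n}\big|\tn(T_{k+1,n})-\tn(T_{1,n})\big|_n^2,
\end{gather*}
and $\wh Q_n=\max(\wh Q_n^{(1)},\wh Q_n^{(2)})$. The weight $q:(0,1)\to(0,\infty)$ is
non-decreasing near $0$, non-increasing near $1$, and bounded away from zero on compact
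subintervals. Put
\[
 I(q,c)=\int_0^1\exp\Big(-\frac{cq^2(t)}{t(1-t)}\Big)\frac{dt}{t(1-t)} .
\]
Since $\wh C_n$ involves $q$ only at the points $k/n$, one more property is tacit in [DK]:
\begin{enumerate}
\item[(G)] for each $\tau\in(0,1)$, each $\delta>0$ and all large $n$, some $k$ satisfies
$|k/n-\tau|<\delta$ and $q(k/n)<q(\tau)+\delta$.
\end{enumerate}
It holds whenever $q$ is left or right continuous at each point. It costs no generality,
because the limit of $\wh C_n$ stated below fails for every weight that violates it
(Remark \ref{grid}).

\subsection{Asymptotic behavior under the null hypothesis}

Let $W_d$ be a standard $d$-dimensional Brownian bridge. The main theorem is the following.

\begin{Theo}\label{theo3}
Suppose that H$_0$ and the assumptions of Theorem \ref{theo2} are satisfied.
\begin{enumerate}
\item If $I(q,c)<\infty$ for some $c>0$, then
$\displaystyle \wh C_n\toD\sup_{0<\tau<1}\frac{\|W_d(\tau)\|^2}{q^2(\tau)}$.
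\item Each of $\wh Q_n^{(1)}$, $\wh Q_n^{(2)}$ and $\wh Q_n$ converges in distribution to
$\sup_{0<\tau<1}\|W_d(\tau)\|^2$. Moreover $\wh Q_n^{(1)}-\wh Q_n^{(2)}\toP0$.
\end{enumerate}
\end{Theo}

The assertions on $\wh Q_n$ and on the difference are not in [DK]. Let $c_\alpha$ be the
$(1-\alpha)$-quantile of $\sup\|W_d\|^2$. The test $\{\wh Q_n>c_\alpha\}$ has asymptotic size
$\alpha$, and the Bonferroni threshold $c_{\alpha/2}$ proposed in [DK] gives size $\alpha/2$.

\subsection{Asymptotic behavior under the alternative}

\noindent{\bf Assumption B.} $t_j^*=[n\tau_j^*]$ for fixed $0<\tau_1^*<\dots<\tau_{K-1}^*<1$.

\begin{Theo}\label{theo4}
Suppose that H$_1$ and B hold, that each regime satisfies the assumptions of Theorem
\ref{theo2}, and that $\theta_1^*\ne\theta_K^*$.
\begin{enumerate}
\item If $K=2$ and $q$ is bounded near $\tau_1^*$, then $\wh C_n\toP\infty$.
\item For any $K\ge2$, $\wh Q_n\toP\infty$.
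\end{enumerate}
\end{Theo}

\noindent For this result [DK] take $q\equiv1$, and their proof allows bounded $q$.

\section{Proofs of the main results}\label{proof}

We use two classical limit theorems.
\begin{enumerate}
\item[(E)] \emph{Ergodic theorem} (Ranga Rao, 1962). Let $(Z_t)_{t\in\Z}$ be a stationary
ergodic sequence of continuous vector-valued functions on a compact set
$\mathcal K\subset\R^d$, with $E\|Z_0\|_{\mathcal K}<\infty$. Then a.s.
$m^{-1}\sum_{t=1}^mZ_t$ converges uniformly to the continuous function $EZ_0$.
\item[(F)] \emph{Functional central limit theorem} (Billingsley, 1968, Theorem 23.1; for
vectors, Ethier and Kurtz, 1986, Theorem 7.1.4). Let $(\xi_t)$ be stationary ergodic martingale
differences in $\R^d$ with identity covariance. Then the polygonal line through the points
$(k/n,\,n^{-1/2}\sum_{t=1}^k\xi_t)$ converges in distribution, for the uniform norm on $[0,1]$,
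to a standard Brownian motion.
\end{enumerate}
Given integers $w_n\to\infty$ with $w_n\le n$, let $\T_n$ be the family of the segments
$T_{1,m}$ and $T_{n-m+1,n}$ with $w_n\le m\le n$. In the setting of (E),
\begin{equation}\label{erg}
 \max_{T\in\T_n}\Big\|\frac1{|T|}\sum_{t\in T}Z_t-EZ_0\Big\|_{\mathcal K}\toP0 .
\end{equation}
For the initial segments this is (E). For the final segments, stationarity lets us replace all
the $T_{n-m+1,n}$ by $T_{-m,-1}$ simultaneously. We then apply (E) to $(Z_{-t})$, which is
also stationary and ergodic.

From now on we allow arbitrary initial values:
$\wh\lambda_t(\theta)=f_\theta(Y_{t-1},\dots,Y_1,X_0,X_{-1},\dots)$. The $X_s\ge0$ may be
random and may depend on $n$, but they are bounded in $L^3$ uniformly in $s$ and $n$. They
enter the estimates only through this bound. After a shift of time, this covers a segment that
starts inside the sample, even when the earlier observations come from other regimes.

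Put $g_t=(\ell_t,\ \partial\ell_t,\ \partial\lambda_t\partial\lambda_t'/\lambda_t)$, define
$\wh g_t$ likewise, and let $r_t=\sum_{j\ge t}(\alpha_j^{(0)}+\alpha_j^{(1)})$.

\begin{lem}\label{trunc}
Under the assumptions of Theorem \ref{theo2}, $E\|g_0\|_\Theta<\infty$ and
$E\|\wh g_t-g_t\|_\Theta\le Cr_t$. Under A$_0(\Theta)$ and D$(\Theta)$ alone, the same holds
for the component $\ell_t$, with $\alpha_j^{(1)}$ omitted from $r_t$.
\end{lem}

\begin{proof}
Let $z_t=(Y_t,\lambda_t,\partial\lambda_t)$ and
$\wh z_t=(Y_t,\wh\lambda_t,\partial\wh\lambda_t)$. By A$_0(\Theta)$, A$_1(\Theta)$ and
Minkowski's inequality, the $L^3$ norms of $\|z_t\|_\Theta$ and $\|\wh z_t\|_\Theta$ are
bounded, and that of $\|\wh z_t-z_t\|_\Theta$ is at most $Cr_t$. We have $g_t=\Phi(z_t)$ and
$\wh g_t=\Phi(\wh z_t)$, where
\[
 \Phi(y,\lambda,\zeta)=\big(y\log\lambda-\lambda,\ (y/\lambda-1)\zeta,\ \zeta\zeta'/\lambda\big).
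\]
On the convex set $\{\lambda\ge\underline c\}$, both $\Phi$ and its derivative are bounded by
$C(1+\|z\|)^2$. Hence $E\|g_0\|_\Theta<\infty$ and
\[
 \|\wh g_t-g_t\|_\Theta\le C\big(1+\|z_t\|_\Theta+\|\wh z_t\|_\Theta\big)^2\,
 \|\wh z_t-z_t\|_\Theta .
\]
H\"older's inequality gives the bound. The last assertion holds because the first component
of $\Phi$ does not involve $\zeta$.
\end{proof}

\paragraph{Proof of Theorem \ref{theo1}.}
Let $L=E\ell_0$ and $\chi=\lambda_0(\theta)/\lambda_0(\theta_0)$. Conditioning on $\F_{-1}$
gives
\[
 L(\theta_0)-L(\theta)=E\big[\lambda_0(\theta_0)(\chi-1-\log\chi)\big].
\]
By Id$(\Theta)$, $\theta_0$ is the only maximizer of the continuous function $L$ on the
compact set $\Theta$. By the definition of $\tn(T)$,
\begin{equation}\label{wald}
 0\le L(\theta_0)-L(\tn(T))\le\frac{2\Delta(T)}{|T|},\qquad\text{where }
 \Delta(T)=\Big\|\sum_{t\in T}(\wh\ell_t-L)\Big\|_\Theta .
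\end{equation}
So it suffices to show that $\Delta(T)/|T|\to0$ for $T=T_{j_n,k_n}$. In probability, this
follows from (E), stationarity and the bound
$E\sum_{t\in T}\|\wh\ell_t-\ell_t\|_\Theta\le C\sum_{t\le|T|}r_t=o(|T|)$.

Under the logarithmic condition, $\sum_tr_t/t<\infty$. With the zero initial values of the
theorem, it follows that $\sum_t\|\wh\ell_t-\ell_t\|_\Theta/t<\infty$ a.s. Kronecker's lemma
and (E) give $\Delta(T_{1,k})=o(k)$ a.s. Therefore
$\Delta(T_{j_n,k_n})\le2\max_{k\le k_n}\Delta(T_{1,k})=o(k_n)$ a.s., and $k_n=O(k_n-j_n)$. \qed

\bigskip
Now work under the assumptions of Theorem \ref{theo2}. We have
\[
 \partial\ell_t=\Big(\frac{Y_t}{\lambda_t}-1\Big)\partial\lambda_t,\qquad
 \partial^2\ell_t=\Big(\frac{Y_t}{\lambda_t}-1\Big)\partial^2\lambda_t
 -\frac{Y_t}{\lambda_t^2}\,\partial\lambda_t\,\partial\lambda_t' .
\]
Since $\|\partial^i\lambda_t\|_\Theta\le C+\sum_j\alpha_j^{(i)}Y_{t-j}$, the Hessian is bounded
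on $\Theta$ by an integrable variable. Given $\F_{t-1}$, the mean and the variance of $Y_t$
both equal $\lambda_t(\theta_0)$. Hence $E\partial^2\ell_0(\theta_0)=-\Sigma$, and the
$\xi_t=\Sigma^{-1/2}\partial\ell_t(\theta_0)$ are stationary ergodic martingale differences
with identity covariance. Put
\[
 S(T)=\sum_{t\in T}\xi_t,\qquad \wh S(T)=|T|\,\Sigma^{1/2}\big(\tn(T)-\theta_0\big).
\]

\begin{lem}\label{expand}
Uniformly in $T\in\T_n$, we have $\tn(T)\toP\theta_0$ and $\wh\Sigma(T)\toP\Sigma$. Moreover
\[
 \eta_n:=\max_{T\in\T_n}\frac{\|\wh S(T)-S(T)\|}{\|S(T)\|+\sqrt{|T|}}\toP0 .
\]
\end{lem}

\begin{proof}
All the $o_P$ terms in this proof are uniform in $T\in\T_n$. If $t\in T\in\T_n$ and
$s=\min(t,n+1-t)$, then $|T|\ge\max(s,w_n)$ and $r_t\le r_s$. Each $s$ comes from at most two
values of $t$. So Lemma \ref{trunc} gives
\begin{equation}\label{negl}
 E\max_{T\in\T_n}\frac1{\sqrt{|T|}}\sum_{t\in T}\|\wh g_t-g_t\|_\Theta
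 \le C\sum_{s\ge1}\frac{r_s}{\sqrt{\max(s,w_n)}}\longrightarrow0 .
\end{equation}
The limit holds by dominated convergence, since $\sum_sr_s/\sqrt s<\infty$ by \eqref{rate}.
By \eqref{erg} and \eqref{negl}, $\big\||T|^{-1}\sum_{t\in T}\wh g_t-Eg_0\big\|_\Theta=o_P(1)$.
The first component and \eqref{wald} give $\tn(T)=\theta_0+o_P(1)$. The third component and
the continuity of $Eg_0$ then give $\wh\Sigma(T)=\Sigma+o_P(1)$.

Choose a closed ball $B$ centered at $0$ such that $\theta_0+B$ is interior to $\Theta$.
Define $\rho_t$ on $B$ by $\rho_t(0)=0$ and
\[
 \partial\ell_t(\theta_0+h)=\partial\ell_t(\theta_0)+\partial^2\ell_t(\theta_0)h+\|h\|\rho_t(h).
\]
As $\partial\ell_t$ is differentiable, $\rho_t$ is continuous, and
$\|\rho_t\|_B\le2\|\partial^2\ell_t\|_\Theta$. So \eqref{erg} applies to $\rho_t$, as well as
to $\partial^2\ell_t(\theta_0)$. Take $h=\tn(T)-\theta_0$. With probability tending to one,
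$h\in B$ for all $T\in\T_n$. Since $E\rho_0$ is continuous and vanishes at $0$, we have
$|T|^{-1}\sum_{t\in T}\rho_t(h)=o_P(1)$. The likelihood equation and \eqref{negl} now give
\[
 0=\sum_{t\in T}\partial\wh\ell_t(\theta_0+h)
 =\Sigma^{1/2}S(T)-|T|\,\Sigma h+o_P(1)\big(|T|\,\|h\|+\sqrt{|T|}\big).
\]
Thus $\|\wh S(T)-S(T)\|\le o_P(1)\big(\|\wh S(T)\|+\sqrt{|T|}\big)$. To conclude, insert
$\|\wh S\|\le\|S\|+\|\wh S-S\|$ and move the last term to the left.
\end{proof}

\paragraph{Proof of Theorem \ref{theo2}.}
Shift time so that the segment becomes $T_{1,m}$, with $m=k_n-j_n+1$. The earlier observations
become initial values. By Lemma \ref{expand} and (F),
$\wh S(T_{1,m})/\sqrt m=S(T_{1,m})/\sqrt m+o_P(1)$, which is asymptotically standard
normal. \qed

\bigskip
Define
\[
 G_n=\frac{S(T_{1,n})}{\sqrt n},\quad U_k=\frac{S(T_{1,k})}{\sqrt n}-\frac knG_n,\quad
 M_n=\max_{v_n\le k\le n-v_n}\frac{\|U_k\|}{q(k/n)},\quad
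 M=\sup_{0<\tau<1}\frac{\|W_d(\tau)\|}{q(\tau)} .
\]
The next lemma uses only that the $\xi_t$ are stationary ergodic martingale differences with
identity covariance. For $q\equiv1$ it is immediate from (F).

\begin{lem}\label{cusum}
If $I(q,c)<\infty$ for some $c>0$, then
$\kappa:=\sup_{0<\tau<1}\sqrt{\tau(1-\tau)}/q(\tau)$ is finite, $M$ is finite a.s., and
$M_n\toD M$.
\end{lem}

\begin{proof}
Let $p(t)=\min(q(t),q(1-t))$. We consider only $\eps<1/2$ so small that $q(t)$ and $q(1-t)$
are non-decreasing on $(0,\eps]$. Put
\[
 \I(c,\eps)=\int_0^\eps e^{-cp^2(t)/t}\,\frac{dt}t,\qquad
 \beta=\inf\big\{\sqrt{2c}:\ c>0,\ \I(c,\eps)<\infty\big\}.
\]
The number $\beta$ does not depend on $\eps$. It is finite because $\I(2c,\eps)\le I(q,c)$.
If $\I(c,\eps)<\infty$, integration over $[t/2,t]$ shows that
$e^{-2cp^2(t)/t}\log2\le\I(c,t)\to0$ as $t\to0$. Hence $p^2(t)/t\to\infty$, and
$\kappa<\infty$.

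The ends of the sample need not be negligible: for instance, $\beta=\sqrt2$ when
$p^2(t)\sim t\log\log(1/t)$. We show that they contribute at most $\beta$, and that
$M\ge\beta$.

\smallskip
\emph{Step 1: the ends contribute at most $\beta$.} For a unit vector $a$, let
\[
 V_a(T)=\sum_{t\in T}\Big(\tfrac13(a'\xi_t)^2+\tfrac23E\big[(a'\xi_t)^2\mid\F_{t-1}\big]\Big).
\]
Following Delyon (2009), we use the inequality $e^{x-x^2/6}\le1+x+x^2/3$, $x\in\R$. It holds
because $\log(1+x+x^2/3)-x+x^2/6$ vanishes at $0$ and has derivative $x^3/(9+9x+3x^2)$. Take
$x=\mu a'\xi_t$ with $\mu\in\R$, and condition on $\F_{t-1}$. Since
$1+z\le e^z$, this shows that
\[
 \exp\big(\mu a'S(T_{s,k})-\mu^2V_a(T_{s,k})/2\big),\qquad k\ge s-1,
\]
is a supermartingale starting at $1$. The maximal inequality for non-negative
supermartingales, with $\mu=\pm\sqrt{2y/\nu}$, gives for fixed $s$ and $\nu,y>0$
\begin{equation}\label{ville}
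 P\Big(\exists k\ge s:\ |a'S(T_{s,k})|\ge\sqrt{2\nu y}\ \text{ and }\ V_a(T_{s,k})\le\nu\Big)
 \le2e^{-y}.
\end{equation}
(See Howard {\it et al.}, 2020, for bounds of this kind.) We apply it on geometric blocks, as
in the classical proof of the law of the iterated logarithm.

Fix $b>\beta$. Choose $c$ with $\I(c,\eps)<\infty$, and $\delta\in(0,1)$, such that
\[
 \sqrt{2c}\,\big(\sqrt{1+\delta}+\sqrt{3\delta}\big)\le(1-\delta)^2b .
\]
Choose a finite set $\A$ of unit vectors with $\max_{a\in\A}|a'x|\ge(1-\delta)\|x\|$ on
$\R^d$. Let $J_m$ stand for $T_{1,m}$ or for $T_{n-m+1,n}$. The summands of $V_a$ have mean
one. So, by \eqref{erg}, the event
\[
 \Omega_n=\big\{|V_a(J_m)-m|\le\delta m\ \text{ for all }a\in\A\text{ and }v_n\le m\le n\big\}
\]
has probability tending to one. For $j\ge0$, put
\[
 t_j=\eps(1-\delta)^j,\qquad m_j=[nt_j],\qquad y_j=c\,p^2(t_{j+1})/t_{j+2}.
\]
If $m\ge v_n$ and $nt_{j+1}<m\le nt_j$, then on $\Omega_n$
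\[
 V_a(J_m)\le V_a(J_{m_j})\le(1+\delta)nt_j,\qquad
 V_a(J_{m_j}\setminus J_m)\le(1+\delta)m_j-(1-\delta)m\le3\delta nt_j .
\]
Apply \eqref{ville} with $s$ the first point of $J_{m_j}$, with $y=y_j$, and with each of the
values $\nu=(1+\delta)nt_j$ and $\nu=3\delta nt_j$. For initial segments, $J_m$ starts at $s$.
For final segments, $S(J_m)=S(J_{m_j})-S(J_{m_j}\setminus J_m)$, and both sums on the right
start at $s$. In either case, on $\Omega_n$ and outside an event of probability at most
$4|\A|e^{-y_j}$, all the $m$ of the block satisfy
\[
 \|S(J_m)\|\le\frac{\sqrt{1+\delta}+\sqrt{3\delta}}{1-\delta}\sqrt{2nt_jy_j}
 \le b\sqrt n\,p(t_{j+1})\le b\sqrt n\,p(m/n).
\]
On $[t_{j+2},t_{j+1}]$ we have $cp^2(t)/t\le y_j$, and this interval has measure at least
$\delta$ for $dt/t$. Hence $\delta\sum_je^{-y_j}\le\I(c,\eps)$, and
\[
 \limsup_nP\Big(\max_{v_n\le m\le\eps n}\frac{\|S(J_m)\|}{\sqrt n\,p(m/n)}>b\Big)
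 \le\frac{4|\A|}{\delta}\,\I(c,\eps)\xrightarrow[\eps\to0]{}0 .
\]

Write $M_n=\max(M_n^\eps,R_n^\eps)$, where $M_n^\eps$ is the maximum over $\eps<k/n<1-\eps$
and $R_n^\eps$ is the maximum over the remaining $k$. We have
\begin{equation}\label{split}
 n^{-1/2}S(T_{1,k})=U_k+\tau G_n,\qquad n^{-1/2}S(T_{k+1,n})=-U_k+(1-\tau)G_n,\qquad\tau=k/n .
\end{equation}
Since $G_n=O_P(1)$, $t/p(t)\to0$ as $t\to0$, and $b>\beta$ was arbitrary, we conclude that
\begin{equation}\label{ends}
 \lim_{\eps\to0}\limsup_nP(R_n^\eps\ge x)=0\qquad\text{for every }x>\beta .
\end{equation}

\emph{Step 2: $M\ge\beta$ a.s.} This is one half of the classical integral test (see
Cs\"org\H{o} {\it et al.}, 1986, and Cs\"org\H{o} and Horv\'ath, 1993); we include a proof.
Let $x>0$ be such that $\pi:=P(M\le x)>0$. It suffices to show that $x\ge\beta$.

Let $W$ be the first coordinate of $W_d$, let $N$ be standard normal, and fix
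$\delta\in(0,\eps)$. For $t\le\delta$, given the path of $W$ up to time $\delta t$, the
variable $W(t)$ is Gaussian with variance $(1-\delta)t(1-t)/(1-\delta t)\ge(1-\delta)^2t$. A
Gaussian law of given variance puts the most mass on a symmetric interval when it is centered.
So the conditional probability of $\{|W(t)|\le xq(t)\}$ is at most $1-\psi(t)$, where
\[
 \psi(t)=P\Big(|N|>\frac{xq(t)}{(1-\delta)\sqrt t}\Big)
 \ge C_\delta\exp\Big(-\frac{x^2q^2(t)}{2(1-\delta)^3\,t}\Big),\qquad C_\delta>0 .
\]
For $s\le\delta$, successive conditioning at the times $s\delta^j$ gives
$\pi\le\prod_{j\ge0}(1-\psi(s\delta^j))$. Hence $\sum_{j\ge0}\psi(s\delta^j)\le\log(1/\pi)$.
Integrating over $s\in(\delta^2,\delta]$ against $ds/s$, we obtain
$\int_0^\delta\psi(t)\,dt/t<\infty$. By time reversal of the bridge, the same holds with
$q(1-t)$ in place of $q(t)$. Thus $\I(c,\delta)<\infty$ for $2c=x^2/(1-\delta)^3$. Letting
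$\delta\to0$ gives $\beta\le x$.

\smallskip
\emph{Step 3: conclusion.} Let $M^\eps=\sup_{\eps<\tau<1-\eps}\|W_d(\tau)\|/q(\tau)$. By (F)
and Skorokhod's representation, we may suppose that $\max_k\|U_k-W_d(k/n)\|\to0$ a.s. Then
$\limsup_nM_n^\eps\le M^\eps$, because $1/q$ is bounded on $(\eps,1-\eps)$. Also
$\liminf_nM_n^\eps\ge M^\eps$, by (G) and the continuity of $W_d$.

The first inequality and \eqref{ends} show that $M_n=O_P(1)$ and that
\begin{equation}\label{upper}
 \liminf_nP(M_n<x)\ge P(M<x)
\end{equation}
for $x>\beta$. For $x\le\beta$, \eqref{upper} holds because its right side is zero by Step 2.
The second inequality and $M^\eps\uparrow M$ give $\limsup_nP(M_n\le x)\le P(M\le x)$ for all
$x$. Therefore $M$ is finite a.s. and $M_n\toD M$.
\end{proof}

\paragraph{Proof of Theorem \ref{theo3}.}
Apply Lemma \ref{expand} with $w_n=\min(u_n,v_n)$. It gives $\wh\Sigma_n(u_n)\toP\Sigma$, so
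that $|x|_n=(1+o_P(1))\|\Sigma^{1/2}x\|$ uniformly in $x$. With $\tau=k/n$, put
\begin{gather*}
 \wh U_k^{(0)}=\frac{(1-\tau)\wh S(T_{1,k})-\tau\wh S(T_{k+1,n})}{\sqrt n},\\
 \wh U_k^{(1)}=\frac{\wh S(T_{1,k})-\tau\wh S(T_{1,n})}{\sqrt n},\qquad
 \wh U_k^{(2)}=\frac{(1-\tau)\wh S(T_{1,n})-\wh S(T_{k+1,n})}{\sqrt n}.
\end{gather*}
The parameter $\theta_0$ cancels in each of these vectors, and
\[
 \wh C_n=(1+o_P(1))\max_k\frac{\|\wh U_k^{(0)}\|^2}{q^2(k/n)},\qquad
 \wh Q_n^{(j)}=(1+o_P(1))\max_k\|\wh U_k^{(j)}\|^2,\quad j=1,2 .
\]
By \eqref{split}, all three vectors become $U_k$ when $\wh S$ is replaced by $S$. The
definition of $\eta_n$ and \eqref{split} bound the errors:
\begin{align*}
 \|\wh U_k^{(0)}-U_k\|
 &\le\eta_n\Big[(1-\tau)\big(\|U_k\|+\tau\|G_n\|+\sqrt\tau\big)
   +\tau\big(\|U_k\|+(1-\tau)\|G_n\|+\sqrt{1-\tau}\big)\Big]\\
 &\le\eta_n\Big[\|U_k\|+2\sqrt{\tau(1-\tau)}\,\big(\|G_n\|+1\big)\Big],\\
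 \|\wh U_k^{(j)}-U_k\|&\le\eta_n\Big[\|U_k\|+2\big(\|G_n\|+1\big)\Big],\qquad j=1,2 .
\end{align*}
After division by $q(\tau)$, the first error is at most $\eta_n[M_n+2\kappa(\|G_n\|+1)]$,
which is $o_P(1)$. Hence $\wh C_n=M_n^2+o_P(1)$. In the same way, both $\wh Q_n^{(1)}$ and
$\wh Q_n^{(2)}$ equal $\max_k\|U_k\|^2+o_P(1)$. Lemma \ref{cusum}, applied to $q$ and to the
constant weight, proves all the assertions. \qed

\begin{rem}\label{grid}
Property (G) is necessary for part 1. Suppose that it fails at $\tau$. Then, for some small
$\delta>0$ and infinitely many $n$, the statistic $\wh C_n$ is unchanged when $q$ is raised to
$\max(q,q(\tau)+\delta)$ on $(\tau-\delta,\tau+\delta)$. Let $\widetilde M\le M$ be the
supremum formed with the raised weight. We did not use (G) for $M_n=O_P(1)$, for
\eqref{upper}, or for $\wh C_n=M_n^2+o_P(1)$. So $\wh C_n\toD M^2$ would force $M$ to be finite
and stochastically at most $\widetilde M$, hence $M=\widetilde M$ a.s.

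Now add to one coordinate of $W_d$ a tent function of height $H$, with peak at $\tau$ and
support in that interval. The new value of $\widetilde M$ is at most
$\widetilde M+H/(q(\tau)+\delta)$, and the new value of $M$ is at least
$(H-\|W_d(\tau)\|)/q(\tau)$. For large $H$ they differ with positive probability. This is a
contradiction, since the shift preserves null sets by the Cameron--Martin theorem.
\end{rem}

\paragraph{Proof of Theorem \ref{theo4}.}
Let $T^-=T_{1,t_1^*}$ and $T^+=T_{t_{K-1}^*+1,n}$. Apply Lemma \ref{expand} to the first
regime. Apply it also to the last regime, with the earlier observations as initial values. We
obtain $\tn(T^-)\toP\theta_1^*$ and $\tn(T^+)\toP\theta_K^*$, and $\wh\Sigma(T_{1,u_n})$
converges in probability to a positive definite matrix. The matrix $\wh\Sigma(T_{u_n+1,n})$ is
positive semi-definite. Hence there is $c_1>0$ such that, with probability tending to one,
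$|x|_n^2\ge c_1\|x\|^2$ for all $x$. On this event, evaluate the statistics at $k=t_1^*$ and
$k=t^*_{K-1}$. By Assumption B, for some $c_2>0$ and all large $n$,
\[
 \wh Q_n\ge c_2\,n\max_{\pm}\|\tn(T^\pm)-\tn(T_{1,n})\|^2
 \ge\frac{c_2\,n}4\,\|\tn(T^-)-\tn(T^+)\|^2 .
\]
In the setting of part 1, likewise $\wh C_n\ge c_3\,n\|\tn(T^-)-\tn(T^+)\|^2$ with $c_3>0$.
Both bounds tend to infinity in probability, because $\theta_1^*\ne\theta_K^*$. \qed

\end{document}
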